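# Estimation of Entropy with a Linear Number of States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Ordentlich and Shayevitz studied the number of states a machine needs to estimate the entropy of a distribution on $k$ symbols to within $\pm\epsilon$ from unlimited i.i.d. samples. For fixed, not too small $\epsilon$, they placed it between $\Omega(k)$ and $O(k\log^4k)$. We close this gap: the answer is $\Theta(k)$ for every fixed $\epsilon$. For mutual information it is $\Theta(k_1k_2)$ for every small fixed $\epsilon$. We also show that $(k/\epsilon)\cdot\mathrm{polylog}(1/\epsilon)$ states suffice for entropy when $\epsilon\ge k^{-1/4}$, and that the answer becomes $\Theta(\log^2k/\epsilon^2)$ once $\epsilon$ is small enough in terms of $k$.

## 1 Introduction

A streaming algorithm for a statistical problem spends two resources, samples and memory. Classical sample complexity treats memory as free. The opposite extreme, where samples are free and only memory states are counted, goes back to Hellman and Cover [HC70]. For instance, estimating the bias of a coin with mean squared error $\epsilon^2$ takes $\Theta(1/\epsilon^2)$ states [Sam73, LR86, JT18]. Much less is known for large alphabets; see the survey [BOS24].

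We study the entropy $H(p)=\sum_xp_x\ln(1/p_x)$ of an unknown distribution $p$ on $k\ge2$ symbols. A *machine* has finitely many states, an initial state, a stochastic transition matrix $P_x$ for each symbol $x$, and an estimate attached to each state. It reads i.i.d. samples from $p$, and $M_t$ denotes its state after $t$ of them. Fix a constant $\delta\in(0,1/2)$. Following [BOS25], the *memory complexity* $S(k,\epsilon)$ is the least number of states of a machine whose estimate $\hat H$ satisfies
$$\limsup_{t\to\infty}\ \Pr\big[\,|\hat H(M_t)-H(p)|>\epsilon\,\big]\le\delta\qquad\text{for every }p.$$

The constant-word algorithms of Acharya et al. [ABIS19] and Aliakbarpour et al. [AMNW22] give $S(k,\epsilon)\le(k/\epsilon)^{O(1)}$. The best previous bounds are those of [BOS25]:
$$\Omega\Big(k+\frac{\log k}{\epsilon}\Big)\ \le\ S(k,\epsilon)\ \le\ O\Big(\frac{k\log^4k}{\epsilon^2}\Big).$$
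Their upper bound requires $\epsilon$ to stay above $10^{-5}$, because it uses Morris counters, which have a periodic bias. They ask whether this floor is inherent. For mutual information on $[k_1]\times[k_2]$, their bounds miss $k_1k_2$ by polylogarithmic factors on both sides. This leaves a basic question: *does estimating entropy take more memory than storing a single sample, beyond a constant number of bits?*

**Our Contribution.** It does not. We prove the following.

- For every fixed $\epsilon>0$, $S(k,\epsilon)=\Theta(k)$. The machine uses $\log_2k+O(1)$ bits and halts after $O(k)$ samples in expectation (Theorems 2 and 4).
- In general, $S(k,\epsilon)\le\min\{k/\epsilon^2,\ k/\epsilon+1/\epsilon^5\}\cdot\mathrm{polylog}(1/\epsilon)$ (Theorem 2). There is no accuracy floor, and for $\epsilon\ge k^{-1/4}$ the dependence on $1/\epsilon$ drops from quadratic to nearly linear.
- $S(k,\epsilon)=\Omega(\log^2k/\epsilon^2)$ for $\epsilon\le1/30$. This is tight up to a constant independent of $k$ when $\epsilon\le k^{-Ck}$ (Theorems 3 and 4).
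- Mutual information takes $\Theta(k_1k_2)$ states for every fixed $\epsilon\le1/200$ (Theorem 5).

Thus the order of $S(k,\epsilon)$ is determined when either parameter is held fixed. When both vary, a gap remains (Section 6). As in earlier work on this model, transition probabilities are arbitrary reals. Only the machine with $(k/\epsilon^2)\cdot\mathrm{polylog}(1/\epsilon)$ states is claimed to be sample-efficient.

**Overview of Approach.** Our starting point is the estimator of [AMNW22]. It takes the logarithm of a waiting time and corrects the bias with a Taylor polynomial of degree $O(\log(1/\epsilon))$. The monomials of that polynomial are probabilities of runs, so one short counter can sample all of them.

We cannot afford to store the waiting time. Instead, we split the logarithm into dyadic scales and, at each scale, race the waiting time against a memoryless clock. One race gives a biased estimate, and a run counter supplies the remaining Taylor terms. This turns a coin of bias $\theta$ into a coin whose bias is within $\epsilon$ of the binary entropy of $\theta$, using $O(\log^2(1/\epsilon))$ states.

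By the chain rule, $H(p)$ is a weighted sum of binary entropies, one for each prefix of a symbol. To estimate this sum we visit the prefixes in a fixed order. The machine's position then both names a prefix and records how many tests have been passed, which saves a factor $1/\epsilon$ (Section 2). Bucketing the bit positions removes all factors of $\log k$ (Section 3). For very small $\epsilon$, we replace prefixes by random linear projections of $p$ and correct the bias with polynomials again (Section 4).

## 2 A Simple Machine and Analysis

Entropies are in nats, $h$ is the binary entropy function, and implied constants may depend on $\delta$. For upper bounds we assume $\epsilon<1/2$.

A machine is *halting* if, for every $p$, it almost surely reaches an absorbing state. The label of that state is its output. A *coin* is a halting machine with outputs in $\{0,1\}$, and its *bias* is the probability of output $1$. A state may ignore its sample, so a private random choice costs one state. A procedure with $s$ control states that calls an $s'$-state coin takes $O(ss')$ states. Running machines in sequence, with nothing else remembered, adds their sizes.

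In Sections 2 and 3 we pad the alphabet to $\{0,\dots,2^L-1\}$, which at most doubles $k$. For a sample $X$ and a *level* $\ell\in[L]$, let $U_\ell=\lfloor X/2^\ell\rfloor$, and let $B_\ell$ be the $\ell$-th lowest bit of $X$. The prefix $U_\ell$ takes $k/2^\ell$ values, and
$$H(p)=\sum_{\ell=1}^LH_\ell,\qquad H_\ell:=H(B_\ell\mid U_\ell)\in[0,\ln2].$$

### 2.1 A Coin for $h(\theta)$

Figure 1 describes the basic subroutine.

> **Subroutine** `EntropyCoin`$(r)$
>
> **Input:** A coin of unknown bias $\theta$, and an integer $r\ge1$.
> **Output:** A bit.
>
> 1. Flip the coin and call the result $b$. Draw $j\ge0$ with probability $2^{-j-1}$. If $j\ge r$, return $0$.
> 2. Flip the coin until the result differs from $b$. *Mark* each of these flips that equals $b$ independently with probability $2^{-j}$. Let $m$ count the marks, and return $0$ at once if $m$ reaches $r$.
> 3. Return $1$ with probability $2^{-m}/(m+1)$, and $0$ otherwise.

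*Figure 1: A coin whose bias approximates the binary entropy.*

An unbounded waiting-time counter gives an exactly unbiased entropy estimator [MS14]. The purpose of Figure 1 is to get exponentially small error from few states. We first analyze it, then show how to add up the biases of many coins, and then express each $H_\ell$ as such a sum. Together these steps give the following theorem.

**Theorem 1.** $S(k,\epsilon)\le\min\{k/\epsilon^2,\ k/\epsilon+1/\epsilon^5\}\cdot\mathrm{polylog}(k/\epsilon)$.

**Lemma 2.1.** *`EntropyCoin`$(r)$ has $O(r^2)$ control states, makes $O(r^2)$ flips in expectation, and has bias in $[h(\theta)-2^{1-r},\,h(\theta)]$.*

*Proof.* The subroutine stores only $b$, $j$ and $m$. Each flip in Step 2 is marked or final with probability at least $2^{-j}$. So that step takes at most $\sum_{j<r}2^{-j-1}\cdot r2^j=r^2/2$ flips in expectation.

If $\theta\in\{0,1\}$, the output is always $0$. Otherwise, put
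$$\theta_j=\theta+2^{-j}(1-\theta),\qquad u_j=\frac{2^{-j}(1-\theta)}{\theta_j},\qquad\text{so that}\qquad\frac{\theta_{j+1}}{\theta_j}=1-\frac{u_j}2.\tag{1}$$
Since $\theta_0=1$ and $\theta_j\to\theta$, telescoping and Taylor expansion give
$$\ln\frac1\theta=\sum_{j\ge0}\sum_{m\ge0}\frac{(u_j/2)^{m+1}}{m+1}.$$
Multiply by $\theta$ and use $\theta u_j=2^{-j}(1-\theta)(1-u_j)$:
$$\theta\ln\frac1\theta=(1-\theta)\sum_{j\ge0}2^{-j-1}\sum_{m\ge0}(1-u_j)u_j^m\cdot\frac{2^{-m}}{m+1}.\tag{2}$$

Given $b=0$ and $j$, the number $u_j$ is the probability that a marked $0$ comes before the next $1$. Exactly $m$ marks therefore occur with probability $(1-u_j)u_j^m$. Hence, without the two cutoffs at $r$, the right side of (2) is the probability that $b=0$ and the output is $1$. By symmetry, $b=1$ contributes $(1-\theta)\ln\frac1{1-\theta}$. Each cutoff lowers the bias by at most $2^{-r}$. ∎

### 2.2 Estimating a Sum of Biases

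The next machine reads off the logarithm of a very small bias. Its Gaussian-shaped output law follows the idea of the Gaussian counter of Jain and Tyagi [JT18].

**Lemma 2.2.** *Suppose an $s$-state coin has bias $e^{-y}$, where $y$ lies in a known interval of length $R\ge1$. For $\eta\in(0,1/2)$, a halting machine with $O(sR\log(1/\eta))$ states estimates $y$ to within $2$ with probability at least $1-\eta$.*

*Proof.* Let $y_1$ be the right endpoint of the interval. Set
$$t=\lceil\ln(3/\eta)\rceil,\qquad J=t\lceil R\rceil,\qquad c_j=\exp\big(jy_1-j^2/(2t)\big).$$
The machine has positions $0,\dots,J$ and starts at $0$. At position $j$ it halts with probability $c_j/(c_j+\dots+c_J)$ and outputs $\hat y_j=y_1-j/t$. Otherwise it flips the coin, moving to $j+1$ on a $1$ and restarting from $0$ on a $0$.

One attempt halts at $j$ with probability $c_je^{-jy}/\sum_ic_i$. So the machine halts almost surely, and it outputs $\hat y_j$ with probability proportional to $\exp(-t(\hat y_j-y)^2/2)$.

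Some $\hat y_j$ is within $1/(2t)$ of $y$, and its weight is at least $e^{-1/8}$. The outputs farther than $2$ from $y$ have total weight at most $2\sum_{i\ge0}e^{-2t-2i}$. The failure probability is therefore at most $3e^{-2t}\le\eta$. ∎

**Lemma 2.3.** *Suppose a list of coins has $s$ states in total, and its biases satisfy $\sum_i\beta_i\le R$ for a known $R\ge2$. Then a halting machine with $O(sR\log R\log(1/\eta))$ states estimates $\sum_i\beta_i$ to within $3$ with probability at least $1-\eta$.*

*Proof.* We use Poisson thinning. Let $r=\lceil\log_2(6R)\rceil$, so that $r!\ge3R$. For each $i$ in turn, draw $\nu\sim\mathrm{Poisson}(1)$ and flip coin $i$ exactly $\min(\nu,r)$ times. Return $0$ as soon as a flip gives $1$, and return $1$ if none does. This is a coin with $O(sr)$ states.

Let $E_i$ be the probability of passing stage $i$. We have $\mathbf E(1-\beta_i)^\nu=e^{-\beta_i}$ and $\mathbf E(\nu-r)^+\le\Pr[\nu\ge r]\le1/r!$. Hence
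$$e^{-\beta_i}\le E_i\le e^{-\beta_i}+\beta_i/r!,\qquad\text{and so}\qquad0\le\ln E_i+\beta_i\le e\beta_i/r!.$$
The new coin thus has bias $e^{-y}$ with $y\in[0,R]$ and $|y-\sum_i\beta_i|\le1$. Apply Lemma 2.2. ∎

### 2.3 Spreading Out Heavy Prefixes

To get accuracy $a$ from Lemma 2.3, we must write $H_\ell/a$ as a sum of biases. A prefix of probability much larger than $a$ contributes too much for one coin, and giving every prefix $1/a$ coins would lose the saving. We instead share coins among prefixes, using the lines of an affine plane.

**Lemma 2.4.** *Let $a\in(0,1/2]$ and $n=k/2^\ell$. There is a list of coins with $O((n+a^{-4})\log^2(1/a))$ states in total such that, for every $p$,*
$$\Big|a\sum_i\beta_i-H_\ell\Big|=O(a\log(1/a)).$$

*Proof.* Take a prime $q\ge\max(\sqrt n,a^{-2})$ within a constant factor of this bound. Embed the values of $U_\ell$ in $\mathbb F_q^2$. For $A\subseteq\mathbb F_q^2$, define
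$$w(A)=\Pr[U_\ell\in A],\qquad F(A)=w(A)\,h\big(\Pr[B_\ell=1\mid U_\ell\in A]\big),\qquad\psi(A)=\frac{F(A)}{a+w(A)},$$
with $F(A)=0$ when $w(A)=0$. Summing over points $v$,
$$H_\ell=\sum_vF(v)=\sum_v\big(a\psi(v)+w(v)\psi(v)\big).\tag{3}$$

*The coins.* The coin $C_A$ repeats the following step. With probability $a/(1+a)$ it returns $0$; otherwise it reads a sample, and leaves the loop if $U_\ell\in A$. It leaves the loop with probability $w(A)/(a+w(A))$. It then runs `EntropyCoin`$(\lceil\log_2(2/a)\rceil)$ on the bits $B_\ell$ of later samples with $U_\ell\in A$. By Lemma 2.1, $C_A$ has $O(\log^2(1/a))$ states, and its bias is within $a\,w(A)/(a+w(A))$ of $\psi(A)$.

Our list contains $C_{\{v\}}$ for each of the $q^2$ points. It also contains one coin for each of the $q^2$ nonvertical lines $\lambda$. That coin runs $C_\lambda$ if a private event of probability $1/(qa)$ occurs and a fresh sample has $U_\ell\in\lambda$. Otherwise it returns $0$. The total size is as claimed.

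Each point lies on $q$ of these lines. So, up to an additive error of $2a$, the quantity $a\sum_i\beta_i$ equals
$$\sum_v\Big(a\psi(v)+w(v)\cdot\frac1q\sum_{\lambda\ni v}\psi(\lambda)\Big).\tag{4}$$

*Comparing (3) and (4).* Fix $v\in\lambda$ with $w:=w(v)>0$, and let $w'=w(\lambda)-w$. If $w'=0$, then $\psi(\lambda)=\psi(v)$. Otherwise, condition on $U_\ell\in\lambda$ and let $E$ be the indicator of $U_\ell=v$. The inequalities $H(B_\ell\mid E)\le H(B_\ell)\le H(B_\ell\mid E)+H(E)$ give
$$0\le F(\lambda)-F(v)\le w'\ln2+(w+w')\,h\Big(\frac{w'}{w+w'}\Big)\le w'\Big(2+\ln\Big(1+\frac w{w'}\Big)\Big).$$

Let $\omega(t)=t(2+\ln(1+1/t))$, with $\omega(0)=0$. This function is increasing and concave. For $t=w'/(a+w)$, the last display yields
$$\psi(\lambda)-\psi(v)\le\omega(t),\qquad\psi(v)-\psi(\lambda)\le\frac{F(v)\,w'}{(a+w)(a+w+w')}\le t.$$
Thus $|\psi(\lambda)-\psi(v)|\le\omega(w'/a)$.

Lines through $v$ meet only at $v$, so the average of $w'$ over them is at most $1/q\le a^2$. By Jensen's inequality, (3) and (4) differ by at most $\omega(a)=O(a\log(1/a))$. ∎

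### 2.4 Estimating a Set of Levels

**Lemma 2.5.** *Let $I\subseteq[L]$ be nonempty and let $\gamma,\eta\in(0,1/2)$. Put $n=k/2^{\min I}$ and $\Lambda=|I|\ln(1/\gamma)/\eta$. Each of the following resources suffices for a halting machine to estimate $\sum_{\ell\in I}H_\ell$ to within $\gamma$ with probability at least $1-\eta$:*

*(a) $(n/\gamma+\gamma^{-5})\cdot\mathrm{poly}(\Lambda)$ states;*

*(b) $(n/\gamma^2)\cdot\mathrm{poly}(\Lambda)$ states, with the same bound on the expected number of samples.*

*Proof.* (a) Set $a=c\gamma/(|I|\ln(|I|/\gamma))$ for a small constant $c$. Pool the lists of Lemma 2.4 over $\ell\in I$. They have $O((n+|I|a^{-4})\log^2(1/a))$ states, and their biases sum to $O(|I|/a)$. Apply Lemma 2.3 and multiply the output by $a$. The error is at most $3a+O(|I|a\log(1/a))\le\gamma$.

(b) Let $\gamma'=\gamma/(2|I|)$ and $r=\lceil\log_2(2/\gamma')\rceil$. Choose $\ell\in I$ uniformly, read a sample, and store its prefix $v=U_\ell$. Then run `EntropyCoin`$(r)$ on the bits $B_\ell$ of later samples with prefix $v$. This coin has $O(nr^2)$ states, and its bias $\beta$ is within $\gamma'$ of $\sum_{\ell\in I}H_\ell/|I|$. A prefix of probability $w$ is chosen with probability $w$ and costs $1/w$ samples per flip on average. So the coin uses $O(nr^2)$ samples in expectation.

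We estimate $\beta$ with Samaniego's counter [Sam73]. Imagine $N=\lceil1/(\gamma'^2\eta)\rceil$ cells, initially $0$. Each step overwrites a uniformly random cell with a fresh flip. The number of ones is a Markov chain, so it is all we store.

Let $T=\lceil N\ln(4N/\eta)\rceil$, and halt after each step with probability $\eta/(4T)$. Except with probability $\eta/2$, at least $T$ steps occur and every cell is overwritten. This event is independent of the flips, so conditioned on it the count is $\mathrm{Bin}(N,\beta)$. By Chebyshev's inequality, the fraction of ones is then within $\gamma'$ of $\beta$ except with probability $\eta/4$. Output $|I|$ times this fraction.

The machine has $O(Nnr^2)$ states and reads $O(nr^2T/\eta)$ samples in expectation. ∎

Theorem 1 is the case $I=[L]$.

## 3 Improving State Complexity via Bucketing

We now remove the factors of $\log k$ from Theorem 1.

**Theorem 2.** $S(k,\epsilon)\le\min\{k/\epsilon^2,\ k/\epsilon+1/\epsilon^5\}\cdot\mathrm{polylog}(1/\epsilon)$. *The first bound is attained by a machine that halts after $(k/\epsilon^2)\cdot\mathrm{polylog}(1/\epsilon)$ samples in expectation. The same bounds hold for estimating $H_1+\dots+H_{L'}$, for any $L'\le L$.*

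**Comparison to related work:** The algorithms of [ABIS19, AMNW22] bucket symbols by estimated probability in order to save samples. Our buckets are sets of bit positions, and they save states. The order of the buckets matters, because the running total also occupies memory. We process long prefixes first, while the total has few possible values.

**The machine:** Let $b=\min(L',2\lceil\log_2(1/\epsilon)\rceil)$. The buckets are $I_0=\{1,\dots,b\}$ and $I_i=\{b+i\}$ for $1\le i\le L'-b$. Set
$$\gamma_i=\frac{\epsilon}{4(i+1)^2},\qquad\eta_i=\frac{\delta}{2(i+1)^2}.$$
For $i=0,1,\dots$, apply Lemma 2.5 to $(I_i,\gamma_i,\eta_i)$ and add the output to the running total. Then clip the total to $[0,b+i]$ and round it to a multiple of $\gamma_i$. After the last bucket, output the total.

*Proof of Theorem 2.* All estimates succeed except with probability $\sum_i\eta_i<\delta$. The true partial sum lies in $[0,b+i]$, so clipping does not increase the error. The final error is therefore at most $\sum_i2\gamma_i<\epsilon$.

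A state consists of the index $i$, the running total, and a state of the $i$-th machine. Write $\mu=\log(2/\epsilon)$. Bucket $0$ carries no total and has $\Lambda=O(\mu^2)$. For $i\ge1$, the total has $O((b+i)i^2/\epsilon)$ possible values, while the number of prefixes is $k/2^{b+i}\le k\epsilon^22^{-i}$.

With part (b) of Lemma 2.5, the number of states is at most
$$\frac k{\epsilon^2}\,\mathrm{poly}(\mu)+\sum_{i\ge1}\frac k\epsilon\,2^{-i}\,\mathrm{poly}(i,\mu)=\frac k{\epsilon^2}\,\mathrm{poly}(\mu).$$
The same sum bounds the expected number of samples.

With part (a), the number of states is at most
$$\Big(\frac k\epsilon+\frac1{\epsilon^5}\Big)\mathrm{poly}(\mu)+\sum_{i=1}^L\Big(\frac k{2^i}+\frac1{\epsilon^6}\Big)\mathrm{poly}(i,\mu)\le\Big(\frac k\epsilon+\frac{\mathrm{polylog}(k)}{\epsilon^6}\Big)\mathrm{poly}(\mu).$$
If $k\ge\epsilon^{-6}$, then $\epsilon^{-5}\,\mathrm{polylog}(k)\le k^{5/6}\,\mathrm{polylog}(k)=O(k)$, and the claim follows. If $k<\epsilon^{-6}$, then $L=O(\mu)$, and Lemma 2.5(a) with $I=[L']$ already gives the claim. ∎

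## 4 Reaching High Accuracy via Stable Projections

As $\epsilon\to0$ with $k$ fixed, Theorem 2 gives about $k/\epsilon^2$ states. The right coefficient of $1/\epsilon^2$ is far smaller.

**Theorem 3.** *There is an absolute constant $C$ such that $S(k,\epsilon)=O(\log^2k/\epsilon^2)$ whenever $\epsilon\le k^{-Ck}$.*

We use the identity behind the entropy sketch of Clifford and Cosma.

**Fact 4.1** ([CC13, Lemmas 2.1 and 2.2], with signs reversed; for the tail bound see [ST94, §1.2]). *There is a $1$-stable random variable $Z$ with $\mathbf Ee^{-Z}=1$ and $\Pr[|Z|>t]=O(1/t)$ that has the following property. For independent copies $Z_1,\dots,Z_k$ and every distribution $p$, the sum $\sum_xp_xZ_x$ has the law of $Z+H(p)$.*

Fix a constant $\tau_0\ge1$ with $\Pr[|Z|>\tau_0/2]\le1/10$. Set $\tau=\tau_0+\ln k$ and $N=\lceil12\tau/\epsilon\rceil$, so that $N\ge k^{Ck}$. For $z\in\mathbb R^k$, define
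$$f_z(p)=\ln\big(1+\langle z,p\rangle^2\big),\qquad m(z)=\max\{1,-\min_xz_x\}.$$
Let $\mathbf z$ be the random vector with coordinates $1+Z_x/\tau$. Fact 4.1 gives $\mathbf Ef_{\mathbf z}(p)=G(H(p))$, where
$$G(v)=\mathbf E\ln(1+Y_v^2),\qquad Y_v=1+(Z+v)/\tau.$$

For $v\in[0,\ln k]$, we have $Y_v\in[1/2,5/2]$ with probability at least $9/10$. The function $2y/(1+y^2)$ is at least $2/3$ on that interval, and at most $1$ in absolute value everywhere. Hence
$$\frac1{2\tau}\le G'(v)\le\frac1\tau\qquad\text{for }v\in[0,\ln k].\tag{5}$$
Also, Markov's inequality for $e^{-Z}$ and a union bound give
$$\Pr[m(\mathbf z)>t]\le ke^{-(1+t)\tau}\le e^{-t}\qquad\text{for }t\ge1.\tag{6}$$

Our aim is a coin with $O(N)$ states whose bias is roughly proportional to $\exp(NG(H(p)))$. We build it from three lemmas, proved in the appendices.

**Lemma 4.2.** *There are $M\le(O(\log N))^{3k}$ vectors $z^i\in[-3\ln N,N^3]^k$ and weights $\alpha_i\ge0$ such that $\sum_i\alpha_im(z^i)^4=O(1)$ and, for every $p$,*
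$$\Big|\sum_i\alpha_if_{z^i}(p)-G(H(p))\Big|\le\frac3N.$$

**Lemma 4.3.** *For every $z\in\mathbb R^k$ there is a coin with $O(m(z)^4)$ states and bias $e^{f_z(p)}/(2K_z^2)$, where $K_z=\|z\|_\infty+2m(z)$.*

**Lemma 4.4.** *Given an $s$-state coin of bias $\theta\ge N^{-7}$ and a number $\alpha\in(0,1)$, there is a coin with $O(s\log^2N)$ states and bias in $[\theta^\alpha,\ e^{1/N}\theta^\alpha]$.*

*Proof of Theorem 3.* For each $i$, take the coin of Lemma 4.3 for $z^i$. Its bias is at least $N^{-7}$. Run $\lfloor N\alpha_i\rfloor$ copies of it, and use Lemma 4.4 for the fractional part of $N\alpha_i$, if there is one. Do this for all $i$ in sequence. Return $0$ at the first $0$, and $1$ if there is none.

The resulting coin has
$$O\Big(N\sum_i\alpha_im(z^i)^4+M\log^6N\Big)=O(N)$$
states. Here we use that $M\log^6N\le N$ when $N\ge k^{Ck}$ and $C$ is large enough.

Write its bias as $e^{-y}$, and let $y^*=N\sum_i\alpha_i\ln(2K_{z^i}^2)$, which does not depend on $p$. Then
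$$\big|y^*-y-NG(H(p))\big|\le3+M/N\le4.$$
By (5), $y$ lies in a known interval of length $N+8$. Lemma 2.2 therefore estimates $NG(H(p))$ to within $6$, with probability at least $1-\delta$, using $O(N^2)=O(\log^2k/\epsilon^2)$ states.

Clip this estimate to $[NG(0),NG(\ln k)]$ and invert $NG$. By (5), the error in $H(p)$ is at most $12\tau/N\le\epsilon$. ∎

## 5 Lower Bounds and Mutual Information

**Theorem 4.** *For every $\epsilon>0$, $S(k,\epsilon)\ge ke^{-2\epsilon}$. For $\epsilon\le1/30$, $S(k,\epsilon)=\Omega(\log^2k/\epsilon^2)$.*

A linear lower bound for small $\epsilon$ is due to [BOS22, BOS25]. We adapt their null-space argument to cover every $\epsilon$ and, below, mutual information. The second bound follows the tree-theorem approach to coin estimation of [LR86]; see also [JT18].

We first describe the long-run behavior of an arbitrary machine, which need not be ergodic. Delete the states that no input can reach, and let $S$ be the number that remain. For $\kappa\in(0,1)$, consider the chain that at each step resets to the initial state with probability $\kappa$, and otherwise follows the machine. For $p$ of full support this chain is irreducible. Let $\pi^\kappa(p)$ be its stationary law.

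**Lemma 5.1.** *As $\kappa\to0$, the law $\pi^\kappa(p)$ converges to a law $\pi(p)$, uniformly on compact sets of full-support distributions. The limit satisfies $\pi_s(p)\propto W_s(p)$, where the $W_s$ are homogeneous polynomials with nonnegative coefficients and a common degree less than $S$. If the machine is correct, then $\pi(p)$ gives mass at least $1-\delta$ to the states whose estimate is $\epsilon$-accurate for $p$.*

*Proof.* We use the Markov chain tree theorem [LR86]. In an irreducible chain, the stationary mass of $s$ is proportional to the sum, over spanning trees directed towards $s$, of the product of their transition probabilities. Hence
$$\pi^\kappa_s(p)\propto\sum_i\Big(\frac\kappa{1-\kappa}\Big)^iW_{s,i}(p),$$
where $W_{s,i}$ is homogeneous of degree $S-1-i$ and has nonnegative coefficients.

Take the least $i$ for which some $W_{s,i}$ is nonzero, and put $W_s=W_{s,i}$. The sum $\sum_sW_s$ is positive at every full-support $p$, which gives the uniform convergence. The last claim follows from $\pi^\kappa(p)=\kappa\sum_{t\ge0}(1-\kappa)^t\,\mathrm{Law}(M_t)$. ∎

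*Proof of Theorem 4.* Let $\bar p$ be the uniform distribution and let $0<\rho<1/k$. Consider the vectors $p$, with all coordinates at least $\rho$, that satisfy the stationarity equations of the reset chain with the fixed law $\pi^\kappa(\bar p)$. These are $S$ affine equations in $p$, and their sum forces $\sum_xp_x=1$. So the solutions form a polytope containing $\bar p$. A vertex $p$ of this polytope has at most $S$ coordinates above $\rho$, and it satisfies $\pi^\kappa(p)=\pi^\kappa(\bar p)$.

Take a convergent subsequence of such vertices as $\kappa\to0$. The limit $p$ has at most $S$ coordinates above $\rho$, and $\pi(p)=\pi(\bar p)$ by Lemma 5.1. Since $\delta<1/2$, some state is accurate for both distributions. So $H(p)\ge\ln k-2\epsilon$. Letting $\rho\to0$ gives $\ln S\ge\ln k-2\epsilon$, which is the first bound.

For the second bound, let $y\in[-\ln4,-\ln2]$ and $\theta=e^y/(1+e^y)$, and put
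$$p^y=\Big(1-\theta,\ \frac\theta{k-1},\dots,\frac\theta{k-1}\Big).$$
Then
$$\frac d{dy}H(p^y)=\theta(1-\theta)\ln\frac{(k-1)(1-\theta)}\theta\ge\frac4{25}\ln k.$$
By Lemma 5.1, $\pi(p^y)$ is the first marginal of a law $Q_y(s,j)\propto c_{s,j}e^{jy}$. Here $0\le j<S$, and the $c_{s,j}\ge0$ do not depend on $y$. Let $\mu(y)\in[0,S]$ be the mean of $j$ under $Q_y$.

Set $\Delta=13\epsilon/\ln k\le\ln2$. The entropies at $y$ and $y+\Delta$ differ by more than $2\epsilon$. So $Q_y$ and $Q_{y+\Delta}$ are at total variation distance at least $1-2\delta$. A direct computation and Pinsker's inequality give
$$\Delta\cdot\big(\mu(y+\Delta)-\mu(y)\big)=D(Q_y\|Q_{y+\Delta})+D(Q_{y+\Delta}\|Q_y)\ge4(1-2\delta)^2.$$
Summing over $\lfloor(\ln2)/\Delta\rfloor$ consecutive steps yields $S=\Omega(1/\Delta^2)$. ∎

**Theorem 5.** *Fix $\epsilon\le1/200$, and let $2\le k_1\le k_2$. Estimating $I(X;Y)$ to within $\epsilon$ from i.i.d. pairs in $[k_1]\times[k_2]$ has memory complexity $\Theta(k_1k_2)$.*

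*Proof.* For the upper bound, pad both alphabets to powers of two and place $X$ in the low-order bits. Then $H(X\mid Y)$ is the sum of the first $\log_2k_1$ levels. Estimate it to within $\epsilon/3$ by Theorem 2. Clip the estimate to $[0,\ln k_1]$ and round it to a multiple of $\epsilon/3$. While storing this value, estimate $H(X)$ to within $\epsilon/3$, and output the difference. Allow failure probability $\delta/2$ in each phase. The machine has $O(k_1k_2+k_1\log k_1)=O(k_1k_2)$ states.

For the lower bound, let $K=k_1k_2$ and suppose $S\le K/8$. Repeat the vertex argument with $p_{xy}=(1+\xi_{xy})/K$ and $|\xi_{xy}|\le1/2$. Also require both marginals to be uniform, which adds $k_1+k_2-2$ equations. We obtain $p$ with $\pi(p)=\pi(\bar p)$ for which at least
$$K-(k_1+k_2-2)-S\ge K/8$$
of the $\xi_{xy}$ equal $\pm1/2$. Under $p$,
$$I(X;Y)=\frac1K\sum_{x,y}\big((1+\xi_{xy})\ln(1+\xi_{xy})-\xi_{xy}\big)\ge\frac1K\sum_{x,y}\frac{\xi_{xy}^2}3\ge\frac1{96}>2\epsilon.$$
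Under $\bar p$ the mutual information is $0$. No state is accurate for both, a contradiction. ∎

## 6 Conclusions

At any fixed accuracy, entropy can be estimated with the memory needed for one sample plus a constant number of bits, and this is optimal. For a fixed alphabet and small enough $\epsilon$, the number of states is $\Theta(\log^2k/\epsilon^2)$. Both upper bounds use the fact that a short run counter can carry a polynomial bias correction.

We have not determined $S(k,\epsilon)$ when $k$ and $1/\epsilon$ grow together. For example, when $\epsilon\ge k^{-1/4}$ our bounds are $\Omega(k)$ and $(k/\epsilon)\cdot\mathrm{polylog}(1/\epsilon)$. The main open problem is whether the factor $1/\epsilon$ is necessary there. The vertex argument cannot decide this, since it says nothing once the machine has more than $k$ states.

## Appendix A. Choosing Few Projections

*Proof of Lemma 4.2.* Let $\Omega=[-3\ln N,N^3]^k$. By (6) and Fact 4.1, $\Pr[\mathbf z\notin\Omega]=O(k/N^3)$. Also,
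$$\mathbf Ef_{\mathbf z}(p)^2\le\sum_x\mathbf E\ln^2(1+\mathbf z_x^2)=O(k).$$
By Cauchy–Schwarz, the event $\mathbf z\notin\Omega$ contributes $O(kN^{-3/2})\le1/N$ to $\mathbf Ef_{\mathbf z}(p)$.

Next we approximate all $f_z$ with $z\in\Omega$ inside one space of small dimension. Let $\sigma=1/(30\ln N)$. Cut $[0,1]$ at the points $N^{-4}(1+\sigma)^j$, for $j\ge0$. This gives $O(\log^2N)$ intervals, and we call a product of $k$ of them a *cell*.

Let $p$ lie in a cell with lower corner $p^0$. Put $t=\langle z,p\rangle$ and $t_0=\langle z,p^0\rangle$. Since $|z_x|\le z_x+6\ln N$,
$$|t-t_0|\le\sigma\big(|t_0|+6\ln N\big)+\frac kN\le\frac12\sqrt{1+t_0^2}.$$
With $\mathrm i=\sqrt{-1}$, we have
$$\ln(1+t^2)=\ln(1+t_0^2)+2\,\mathrm{Re}\ln\Big(1+\frac{t-t_0}{t_0+\mathrm i}\Big).$$
The fraction has modulus at most $1/2$. Truncating the Taylor series of the last logarithm at degree $r=\lceil\log_2N\rceil$ therefore changes the value by at most $1/N$.

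Call the resulting function $\tilde f_z$. It depends continuously on $z$, and on each cell it is a polynomial in $p$ of degree at most $r$. Such piecewise polynomials form a space of dimension
$$d\le\big(O(\log^2N)\cdot(r+1)\big)^k.$$

The mean of $(\tilde f_{\mathbf z},m(\mathbf z)^4)$, conditioned on $\mathbf z\in\Omega$, lies in the convex hull of its values on $\Omega$. By Carathéodory's theorem, it is a convex combination of the values at $M\le d+2$ points $z^i$. Multiply the coefficients by $\Pr[\mathbf z\in\Omega]$ to obtain the $\alpha_i$.

Then $\sum_i\alpha_im(z^i)^4\le\mathbf E\,m(\mathbf z)^4=O(1)$ by (6). Restricting to $\Omega$ costs $1/N$, and each of the two exchanges between $f$ and $\tilde f$ costs $1/N$. ∎

## Appendix B. Coins for Quadratics and Fractional Powers

These constructions use standard Bernoulli factory techniques, namely Bernstein representations and power series with nonnegative coefficients [MP05, Men19]. We need them with explicit state counts.

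*Proof of Lemma 4.3.* Write $m=m(z)$, $K=K_z$ and $g=\langle z,p\rangle+m\ge0$. We start from two coins with $O(1)$ states.

- On symbol $x$, the first returns $1$ with probability $(z_x+m)/K$, returns $0$ with probability $m/K$, and otherwise repeats. Its bias is $\beta=g/(g+m)$.
- The second reads one symbol $x$ and returns $1$ with probability $(z_x+2m)/K$. Its bias is $(g+m)/K$.

We have
$$1+\langle z,p\rangle^2=(g+m)^2\,Q(\beta),\qquad Q(\beta):=(2\beta-1)^2+\frac{(1-\beta)^2}{m^2}.$$
On $[0,1]$, the quadratic $Q$ takes values in $[1/(5m^2),2]$. Its leading coefficient $A$ is at most $5$.

Flip the first coin $D=\lceil8m^2\rceil$ times, and let $b$ be the fraction of ones. This takes $O(D^2)$ states. The corrected statistic
$$Q(b)-\frac{A\,b(1-b)}{D-1}$$
has mean exactly $Q(\beta)$. It lies in $[0,2]$, because the correction is at most $5/(28m^2)<1/(5m^2)$. Returning $1$ with half this probability gives a coin of bias $Q(\beta)/2$. Take its conjunction with two flips of the second coin. ∎

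*Proof of Lemma 4.4.* Use the notation of (1), and let $r=\lceil9\log_2N\rceil$. Then
$$\prod_{j<r}(1-u_j/2)=\theta_r\in\big[\theta,\ (1+N^{-2})\theta\big].$$
We can make a coin of bias $x_j=u_j/2$ with $O(s)$ states. Flip the given coin until it shows a $1$ or a marked $0$, where marks have probability $2^{-j}$. After a marked $0$, return a fair bit. After a $1$, return $0$.

Write $(1-x)^\alpha=1-\sum_{i\ge1}c_ix^i$, where $c_i\ge0$ and $\sum_ic_i=1$. For $j=0,\dots,r-1$, draw $i$ with probability $c_i$. If $i\le r$ and $i$ flips of the $x_j$-coin all give $1$, return $0$. If every stage is passed, return $1$. This takes $O(r^2s)$ states.

Since $x_j\le1/2$, stage $j$ is passed with probability between $(1-x_j)^\alpha$ and $(1+2^{1-r})(1-x_j)^\alpha$. The bias therefore lies between $\theta^\alpha$ and $\theta^\alpha\exp(N^{-2}+2rN^{-9})\le e^{1/N}\theta^\alpha$. ∎

## References

[ABIS19] J. Acharya, S. Bhadane, P. Indyk, and Z. Sun. Estimating entropy of distributions in constant space. *NeurIPS*, 2019.

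[AMNW22] M. Aliakbarpour, A. McGregor, J. Nelson, and E. Waingarten. Estimation of entropy in constant space with improved sample complexity. *NeurIPS*, 2022. arXiv:2205.09804.

[BOS22] T. Berg, O. Ordentlich, and O. Shayevitz. On the memory complexity of uniformity testing. *COLT*, 2022. arXiv:2206.09395.

[BOS24] T. Berg, O. Ordentlich, and O. Shayevitz. Statistical inference with limited memory: A survey. arXiv:2312.15225.

[BOS25] T. Berg, O. Ordentlich, and O. Shayevitz. Memory complexity of estimating entropy and mutual information. *IEEE Trans. Inf. Theory*, 2025. arXiv:2406.06312.

[CC13] P. Clifford and I. A. Cosma. A simple sketching algorithm for entropy estimation over streaming data. *AISTATS*, 2013. arXiv:0908.3961.

[HC70] M. E. Hellman and T. M. Cover. Learning with finite memory. *Ann. Math. Statist.*, 41(3), 1970.

[JT18] A. Jain and H. Tyagi. Effective memory shrinkage in estimation. *ISIT*, 2018.

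[LR86] F. T. Leighton and R. L. Rivest. Estimating a probability using finite memory. *IEEE Trans. Inf. Theory*, 32(6), 1986.

[Men19] L. Mendo. An asymptotically optimal Bernoulli factory for certain functions that can be expressed as power series. *Stochastic Process. Appl.*, 129(11), 2019.

[MP05] E. Mossel and Y. Peres. New coins from old: Computing with unknown bias. *Combinatorica*, 25(6), 2005.

[MS14] S. Montgomery-Smith and T. Schürmann. Unbiased estimators for entropy and class number. arXiv preprint, 2014.

[Sam73] F. J. Samaniego. Estimating a binomial parameter with finite memory. *IEEE Trans. Inf. Theory*, 19(5), 1973.

[ST94] G. Samorodnitsky and M. S. Taqqu. *Stable Non-Gaussian Random Processes*. Chapman & Hall, 1994.
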